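\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Drawing Planar Graphs \\ on a Sublinear Number of Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of drawing a planar graph, with straight edges and no
crossings, so that its vertices lie on as few lines as possible. Earlier methods
use a linear number of lines in the worst case. We show that
$3n^{2/3}+O(n^{1/3})$ lines suffice for every planar graph with $n$ vertices.
This answers a question of Chaplick {\it et al.}, who asked whether $o(n)$ lines
are always enough. We also construct planar $3$-trees of bounded degree that
require $\Omega(\sqrt{n/\log n})$ lines, which improves the $\Omega(n^{1/3})$
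lower bound for planar graphs due to Eppstein.
\end{abstract}

\section{Introduction}

A central theme of graph drawing is to place the vertices of a planar graph on a
small geometric structure, such as a grid, while keeping its edges straight and
free of crossings. In this paper the structure is a set of lines, which may be
chosen to suit the graph. The \emph{line cover number} $\pi(G)$ of a planar graph
$G$ is the smallest number of lines whose union contains all the vertices of some
planar straight-line drawing of $G$. The edges need not follow the lines, and may
cross them freely. We write $\pi(n)$ for the maximum of $\pi(G)$ over all planar
graphs with $n$ vertices, and we are interested in how quickly $\pi(n)$ grows.

\subsection{Related Prior Work}

Line cover numbers were studied systematically by Chaplick, Fleszar, Lipp,
Ravsky, Verbitsky, and Wolff~\cite{cflrvw}, who denote this one by $\pi^1_2(G)$.
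The classical grid drawing algorithms~\cite{dpp,schnyder} use $O(n)$ rows, so
$\pi(n)=O(n)$, and nested triangles show that nothing better is possible with
parallel lines. Chaplick {\it et al.} asked whether, with lines in arbitrary
directions, $\pi(n)=o(n)$.

Sublinear bounds have been found for several special classes. Outerplanar graphs
can be drawn on two lines~\cite{cflrvw}, and planar $3$-trees of stacking depth
$d$ on $d+O(1)$ lines~\cite{bfmw}. The result closest to ours is that of
Felsner~\cite{felsner}, who draws every $4$-connected triangulation on about
$\sqrt{2n}$ horizontal and vertical lines. He derives a planar lattice from a
transversal structure of the graph, covers it by chains and antichains, and gives
a line to each of them. This relies on $4$-connectivity, since a path that has a
chord cannot be drawn on a line. For general planar graphs, we are not aware of
any earlier sublinear bound.

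Much more is known about a single line~\cite{dm-survey}. Bose {\it et
al.}~\cite{bdhlmw} show that every planar graph has a drawing with
$\Omega(\sqrt n)$ collinear vertices, and Dujmovi\'c and Morin~\cite{dm-dual}
obtain $\Omega(n^{0.8}/\Delta^4)$ for graphs of maximum degree $\Delta$. Such
results cannot simply be applied repeatedly to cover all the vertices, because
each application produces a different drawing.

In the other direction, Ravsky and Verbitsky~\cite{rv} give triangulations in
which only $O(n^{0.986})$ vertices can be collinear, so that
$\pi(n)=\Omega(n^{0.014})$. The best previous lower bound known to us is
$\pi(n)=\Omega(n^{1/3})$, which Eppstein~\cite{eppstein} proves even for cubic
graphs. He shows that, in a drawing on $\ell$ lines, a nest of sufficiently many
short cycles must surround a crossing of two lines, and he uses more nests than
there are crossings.

Our drawing method comes from work on a different problem. Chambers, Eppstein,
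Goodrich, and L\"offler~\cite{cegl} draw a planar graph in a prescribed convex
polygon with polynomial area. They divide the graph along a \emph{river}, a region
between two paths called its \emph{banks}. They shortcut the banks along their
chords so that they can be drawn straight, and they put back the parts behind the
chords in a flattened form that does not disturb the rest of the drawing.

\subsection{Our Results}

We use straightened banks to save lines rather than area, and prove that
\[
  \pi(n)\le 3\lceil n^{1/3}\rceil^2+2 .
\]
This gives a positive answer to the question of Chaplick {\it et al.} The proof
combines the shortcutting and flattening of Chambers {\it et al.} with Felsner's
division into chains and antichains, applied to the frame of Bose {\it et al.} The
main new step is that a bank with $s$ vertices, including all those behind its
chords, can be added to a drawing at the cost of $O(\sqrt s)$ lines, even when all
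$x$-coordinates have been fixed in advance.

We also prove that
\[
  \pi(n)=\Omega\bigl(\sqrt{n/\log n}\bigr).
\]
Like Eppstein, we count crossings of lines inside nested cycles. We show that a
branching nest of triangles, which is larger than a plain nest by only a
logarithmic factor, uses up $\Omega(\ell)$ crossings instead of one. Our two bounds
do not match, and the exact growth rate of $\pi(n)$ remains open.

\section{Preliminaries}

Adding edges to a planar graph cannot decrease its line cover number, so it is
enough to draw triangulations. Throughout this section and the next, $G$ is a
simple plane triangulation with $n\ge3$ vertices. We first describe the paths that
we will straighten, and then recall how to fill in a convex region.

\subsection{Frames and Banks}

De Fraysseix, Pach, and Pollack~\cite{dpp} show that the vertices of $G$ have a
\emph{canonical ordering} $v_1,\dots,v_n$, with outer face $v_1v_2v_n$, in which
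$G$ can be built as follows. We maintain a path from $v_1$ to $v_2$ along the outer
face, called the \emph{contour}, which initially is the edge $v_1v_2$. For
$i=3,\dots,n$, the vertex $v_i$ is added in the outer face and is joined to all the
vertices of a subpath of the contour that has at least one edge. If this subpath
runs from $l_i$ to $r_i$, it is replaced in the contour by $l_iv_ir_i$.

Following Bose {\it et al.}~\cite{bdhlmw}, we define the \emph{frame} of $G$ to be
the directed graph with the edges $v_1\to v_2$ and $l_i\to v_i\to r_i$ for
$i\ge3$. A \emph{bank} is a directed path from $v_1$ to $v_2$ in the frame. Every
contour is a bank.

It is convenient to have a \emph{reference drawing} of $G$. Put $v_1$ at $(0,0)$
and $v_2$ at $(1,0)$. Give each further vertex $v_i$ any $x$-coordinate strictly
between those of $l_i$ and $r_i$, and put it above the supporting lines of all the
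edges of the current contour. The contour stays $x$-monotone, and we obtain a
planar straight-line drawing in which every frame edge points strictly to the
right. In particular, the frame is acyclic. Its only source is $v_1$ and its only
sink is $v_2$, so every directed path in it extends to a bank. Each step creates
one bounded face of the frame, whose upper boundary is the two-edge path
$l_iv_ir_i$.

In the reference drawing a bank is the graph of a function on $[0,1]$. We write
$P\le Q$ if the bank $P$ is nowhere above the bank $Q$. The lowest bank is $v_1v_2$
and the highest is $v_1v_nv_2$.

\begin{observation}\label{obs:sort}
For any $k$ banks there are banks $P_1\le\dots\le P_k$ with the same union.
\end{observation}

Indeed, let $P_i$ be the graph of the pointwise $i$th smallest of the $k$
functions. This is a continuous curve, and since edges do not cross, it can pass
from one frame edge to another only at a vertex.

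A \emph{chord} of a bank $P$ is an edge of $G$ that joins two nonconsecutive
vertices of $P$. It \emph{spans} the vertices of $P$ strictly between its ends. The
following property of frames is essentially due to Bose {\it et al.}

\begin{lemma}\label{lem:chord}
Every chord of a bank $P$ is a frame edge, directed from its earlier end to its
later end, and it lies below $P$ in the reference drawing.
\end{lemma}

\begin{proof}
An edge that is not in the frame joins some $v_i$ to an inner vertex $c$ of the
subpath from $l_i$ to $r_i$. When making the reference drawing we could have given
$v_i$ the same $x$-coordinate as $c$, and all frame edges would still point
strictly to the right. So no bank contains both $v_i$ and $c$.

Thus a chord $uw$, with $u$ before $w$ on $P$, is a frame edge, and it is directed
from $u$ to $w$. It meets $P$ only at its ends, so it lies either above or below
$P$. Suppose that it lies above. The region between $uw$ and $P$ is a union of
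bounded faces of the frame, and is contained in the vertical slab between $u$ and
$w$. One of these faces has $uw$ on its upper boundary. That boundary is a directed
path with two edges, so its other edge ends at $u$ or starts at $w$. In either case
it leaves the slab, a contradiction.
\end{proof}

\subsection{Convex Boundaries}

A \emph{triangulated disk} is a simple plane graph whose outer face is bounded by a
cycle and whose other faces are triangles. When this cycle is drawn as a convex
polygon, we allow several consecutive edges to be collinear, and a \emph{side}
means a maximal line segment on the boundary. We call the polygon \emph{valid} if
no interior edge of the disk has both ends on the same side.

We use Floater's form~\cite[Theorem~4.1]{floater} of Tutte's
theorem~\cite{tutte}. Suppose that the boundary of a triangulated disk is drawn as
a valid convex polygon, and that each interior vertex is required to be a given
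convex combination of its neighbors, with all coefficients positive. Then these
linear equations have a unique solution, and it is a planar straight-line drawing
of the disk inside the polygon. The next lemma is a known consequence;
see~\cite{cgt,efln} for results of this kind.

\begin{lemma}\label{lem:fill}
Let $\xi$ be a real function on the vertices of a triangulated disk, such that each
interior vertex has a neighbor of smaller value and a neighbor of larger value.
Suppose that the boundary is drawn as a valid convex polygon, with $x$-coordinates
given by $\xi$. Then this extends to a planar straight-line drawing inside the
polygon in which all $x$-coordinates are given by $\xi$.
\end{lemma}

\begin{proof}
At an interior vertex $v$, give each neighbor weight $1$. If the weighted mean of
$\xi$ over the neighbors is less than $\xi(v)$, increase the weight of a neighbor
of larger value until the two are equal; if it is greater, use a neighbor of
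smaller value. Apply Floater's theorem with these weights, normalized. The function
$\xi$ solves the equations for the $x$-coordinates, and the solution is unique.
\end{proof}

\section{Drawing a Graph on Few Lines}

With these tools in hand, we turn to the upper bound.

\subsection{The Problem}

Let $\xi$ be a real function on the vertices of $G$ that increases strictly along
every frame edge. For a bank $P$, let $G_P$ be the subgraph of $G$ that lies on or
below $P$ in the reference drawing. We say that a drawing of $G_P$ \emph{respects}
$\xi$ when:
\begin{enumerate}
  \item It is a planar straight-line drawing.
  \item Each vertex $v$ has $x$-coordinate $\xi(v)$; in particular, $P$ is drawn as
        an $x$-monotone chain.
  \item The whole drawing lies on or below this chain.
\end{enumerate}
To \emph{flatten} a drawing is to apply a map $(x,y)\mapsto(x,\varepsilon y)$ with
$\varepsilon>0$. This preserves the three properties, and it takes lines to
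lines.

Our task is to choose $\xi$, and to find a drawing of all of $G$ that respects
$\xi$ and has its vertices on few lines.

\subsection{The Main Idea}

If every bank has few vertices, we can let $\xi$ take few values, and vertical
lines do the job. Otherwise, we choose a small number of banks so that no bank has
many vertices outside the chosen ones. Those remaining vertices go on vertical
lines, and we must find other lines for the chosen banks.

We would like to draw each chosen bank on one line, working from the bottom up.
There are two obstacles. The part already drawn has a jagged upper boundary, so the
river between it and the next bank is not convex. We overcome this by drawing the
river as if its lower bank were straight, and then flattening everything below it
until the difference no longer matters. The more serious obstacle is that the next
bank may have chords.

There are two ways to make room for a chord. We can bend the bank at a vertex that
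the chord spans, at the cost of one more line. Or we can shortcut the bank along
the chord, and add the skipped vertices later on a higher line. One bend serves any
number of chords that are nested around it, while one higher line serves any number
of chords that lie side by side. We therefore bend for the long chords, few of
which can lie side by side, and shortcut along the short ones, few of which can be
nested.

\subsection{Adding a River}

For banks $P\le Q$, the \emph{river} between $P$ and $Q$ is the region that they
enclose in the reference drawing. An \emph{inner chord} of this river is a chord of
$Q$ neither of whose ends is on $P$.

\begin{lemma}\label{lem:river}
Let $P\le Q$ be banks, and let $C\subseteq V(Q)\setminus V(P)$ be such that every
inner chord of the river between them spans a vertex of $C$. Then any drawing of
$G_P$ that respects $\xi$ can be flattened, and then extended to a drawing of $G_Q$
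that respects $\xi$, with $V(Q)\setminus V(P)$ on at most $|C|+1$ lines.
\end{lemma}

\begin{proof}
Let
\[
  \varphi(x)=M-\sum_{c\in C}|x-\xi(c)|,
\]
where $M$ is large enough to make $\varphi$ positive on $[\xi(v_1),\xi(v_2)]$. This
function is concave, its slope decreases strictly at each $\xi(c)$, and its graph
is contained in $|C|+1$ lines. Place each vertex $q\in V(Q)\setminus V(P)$ at
$(\xi(q),\varphi(\xi(q)))$. For the moment, place each vertex $p$ of $P$ at
$(\xi(p),0)$.

Let $u$ and $w$ be consecutive common vertices of $P$ and $Q$. Either both banks
use the edge $uw$, or their subpaths from $u$ to $w$ bound a triangulated disk in
$G$, which we call a \emph{pool}. The graph $G_Q$ is the union of $G_P$ and the
pools. The upper path $u,q_1,\dots,q_m,w$ of a pool has $m\ge1$, since otherwise it
would be a chord of $P$ lying above $P$, contrary to Lemma~\ref{lem:chord}.

The lower path of the pool has been placed along the $x$-axis. Its upper path is
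obtained from a chain inscribed in the graph of $\varphi$ by lowering the two
endpoints to the axis. Hence the boundary of the pool is a convex polygon. It has a
corner at each of $u$, $q_1$, $q_m$, and $w$, and at each of its vertices that
belongs to $C$.

We check that this polygon is valid. Let $e$ be an interior edge of the pool with
both ends on its boundary. The ends are not both on the lower path, as $e$ would
then be a chord of $P$ above $P$. If one end is an inner vertex of the lower path
and the other is some $q_i$, they are not on a common side. In the remaining case,
$e$ is a chord of $Q$ other than $uw$. It spans $q_1$ if one of its ends is $u$, it
spans $q_m$ if one of its ends is $w$, and otherwise it is an inner chord and spans
a vertex of $C$. So there is a corner of the upper path strictly between its ends,
and again they are not on a common side.

Each interior vertex of the pool has an incoming and an outgoing frame edge, both
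of which belong to the pool. By Lemma~\ref{lem:fill}, we can draw each pool inside
its polygon with $x$-coordinates given by $\xi$.

Finally, move each vertex $p$ of $P$ from $(\xi(p),0)$ to
$(\xi(p),\varepsilon y(p))$, where $y(p)$ is its height in the given drawing of
$G_P$. For sufficiently small $\varepsilon>0$, the drawing of every pool remains
planar, with the same outer cycle and with its upper path above its lower path. It
therefore lies between these two paths. Different pools occupy vertical slabs with
disjoint interiors, and the drawing of $G_P$, flattened by $\varepsilon$, lies on
or below $P$. Together they form the required drawing of $G_Q$.
\end{proof}

\subsection{Dealing with Chords}

A bank can have linearly many chords with disjoint spans, so a single application
of Lemma~\ref{lem:river} may use too many lines. We split the river into several
narrower ones instead.

\begin{lemma}\label{lem:bank}
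Let $P\le Q$ be banks, let $s=|V(Q)\setminus V(P)|$, and let $D$ be a positive
integer. Then any drawing of $G_P$ that respects $\xi$ can be flattened, and then
extended to a drawing of $G_Q$ that respects $\xi$, with $V(Q)\setminus V(P)$ on at
most $D+s/D$ lines.
\end{lemma}

\begin{proof}
Let $I$ be the set of inner chords of the river between $P$ and $Q$. For $e\in I$,
let $S(e)$ be the set of vertices of $Q$ that it spans. In the reference drawing,
both ends of $e$ are strictly above $P$, and hence so is all of $e$. Since $e$ is
below $Q$, it follows that $S(e)\subseteq V(Q)\setminus V(P)$. All chords of $Q$
lie below $Q$, so the ends of two chords cannot alternate along $Q$. Consequently,
\begin{equation}\label{eq:nest}
  \text{if $e,e'\in I$ and $S(e')$ contains an end of $e$, then }
  S(e)\subsetneq S(e').
\end{equation}
In particular, any two of the sets $S(e)$ are disjoint or strictly nested.

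Call $e\in I$ \emph{short} if $|S(e)|<D$, and \emph{long} otherwise. The
\emph{depth} of a vertex of $Q$ is the number of short chords that span it. It is
at most $D-1$, because their spans have different sizes. The \emph{rank} of a short
chord $e$ is the number of short chords $e'$ with $S(e)\subseteq S(e')$. A vertex
has depth greater than $j$ exactly when it is spanned by a short chord of rank
$j+1$. The chords of this rank have disjoint spans, and by~\eqref{eq:nest} their
ends have depth at most $j$.

For $0\le j\le D-1$, let $Q_j$ be obtained from $Q$ by shortcutting along all short
chords of rank $j+1$. By Lemma~\ref{lem:chord} it is a bank, and its vertices are
those of depth at most $j$. For $j\ge1$, we get $Q_{j-1}$ from $Q_j$ by
shortcutting along chords of $Q_j$, which lie below $Q_j$. Therefore
\[
  P\le Q_0\le Q_1\le\dots\le Q_{D-1}=Q .
\]
We add the rivers between consecutive banks in this sequence one at a time.

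Consider first the river between $P$ and $Q_0$, and let $I_0$ be its set of inner
chords. Each of them belongs to $I$ and spans a vertex of depth $0$, so it is long.
Take those $e\in I_0$ for which $S(e)$ is minimal under inclusion among the members
of $I_0$. Their spans are disjoint subsets of $V(Q)\setminus V(P)$ of size at least
$D$, so there are at most $s/D$ of them. For each, put one vertex of
$S(e)\cap V(Q_0)$ into $C$. Every chord in $I_0$ then spans a vertex of $C$, and
Lemma~\ref{lem:river} adds this river using at most $s/D+1$ lines.

We claim that for $j\ge1$ the river between $Q_{j-1}$ and $Q_j$ has no inner
chords. The ends of such a chord $e$ would both have depth exactly $j$. They would
not be on $P$, and so $e$ would belong to $I$. By~\eqref{eq:nest}, each of the $j$
short chords that span a given end of $e$ has a span strictly containing $S(e)$.
Thus $e$ is itself short, and every vertex of $S(e)$ has depth at least $j+1$. But
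then $e$ spans no vertex of $Q_j$ and is not a chord of $Q_j$, which proves the
claim.

Each of these $D-1$ rivers can now be added with one line, by
Lemma~\ref{lem:river} with $C=\emptyset$. Flattening keeps collinear vertices
collinear, so we have used at most $(s/D+1)+(D-1)$ lines in all.
\end{proof}

\subsection{Putting it Together}

It remains to choose the banks and the function $\xi$.

\begin{theorem}\label{thm:upper}
Every planar graph with $n$ vertices has a planar straight-line drawing whose
vertices lie on at most $3\lceil n^{1/3}\rceil^2+2$ lines.
\end{theorem}

\begin{proof}
We may assume that $n\ge3$ and that the graph is a triangulation $G$. Let
$k=\lceil n^{1/3}\rceil$, so that $n/k\le k^2$. Choose $k$ banks one after another,
each containing as many vertices as possible that are not on the previous ones, and
let $U$ be the set of vertices on none of them. No bank contains more than $n/k$
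vertices of $U$, for otherwise each of the $k$ chosen banks would have contributed
more than $n/k$ new vertices. By Observation~\ref{obs:sort}, there are banks
$P_1\le\dots\le P_k$ that cover exactly the vertices outside $U$. Let $P_0$ be the
lowest bank and $P_{k+1}$ the highest.

Let $h(v)$ be the largest number of vertices of $U$ on a directed frame path that
ends at $v$, and let $x_0(v)\in[0,1]$ be the $x$-coordinate of $v$ in the reference
drawing. Define
\[
  \xi(v)=\begin{cases}
    h(v) & \text{if } v\in U,\\
    h(v)+\bigl(1+x_0(v)\bigr)/3 & \text{if } v\notin U.
  \end{cases}
\]
Consider a frame edge $u\to w$. If $w\in U$, then $\xi(w)\ge h(u)+1>\xi(u)$. If
$w\notin U$, then $h(w)\ge h(u)$ and $x_0(w)>x_0(u)$, so again $\xi(w)>\xi(u)$.
Thus $\xi$ increases strictly along the frame. On $U$ it takes values in
$\{1,\dots,k^2\}$, so any drawing that respects $\xi$ has $U$ on at most $k^2$
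vertical lines.

The graph $G_{P_0}$ is a single edge, which we draw on one line. For
$i=1,\dots,k$, we extend the drawing from $G_{P_{i-1}}$ to $G_{P_i}$ by
Lemma~\ref{lem:bank} with $D=k$. A vertex of $V(P_i)\setminus V(P_{i-1})$ is
strictly above all earlier banks, so these sets are disjoint, and their sizes $s_i$
sum to at most $n$. The number of lines used in these $k$ steps is therefore at
most
\[
  \sum_{i=1}^k\Bigl(k+\frac{s_i}{k}\Bigr)\le k^2+\frac nk\le 2k^2 .
\]
The bank $P_{k+1}$ has only one vertex other than $v_1$ and $v_2$, so the river
between $P_k$ and $P_{k+1}$ has no inner chord. Lemma~\ref{lem:river} completes the
drawing of $G=G_{P_{k+1}}$ with at most one more line. Every vertex is in $U$ or on
one of the banks $P_i$, so $k^2+1+2k^2+1$ lines cover them all.
\end{proof}

\section{Graphs that Need Many Lines}

We now prove the lower bound. Fix a finite set $\mathcal L$ of lines. A
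\emph{crossing} is an unordered pair of distinct lines of $\mathcal L$ that meet,
and it is \emph{inside} a triangle if they meet in its interior. Several crossings
may occur at the same point. We regard triangles as closed regions. A line
\emph{cuts} a triangle if it meets its interior, and \emph{grazes} it if it meets
the triangle without cutting it.

\subsection{Lines Through a Triangle}

A triangle with its corners on the lines either has a line that only touches it, or
contains many crossings.

\begin{lemma}\label{lem:triangle}
Let $T$ be a triangle whose corners lie on lines of $\mathcal L$, and which is cut
by $m$ lines of $\mathcal L$. If no line of $\mathcal L$ grazes $T$, then there are
at least $m$ crossings inside $T$.
\end{lemma}

\begin{proof}
For each corner $a$, choose a line $\lambda_a\in\mathcal L$ through it. Since
$\lambda_a$ cuts $T$, it passes through an interior point of the opposite side. The
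three chosen lines are therefore distinct, and they form three crossings inside
$T$.

Let $\mu$ be one of the other $m-3$ lines that cut $T$. If $\mu$ passes through a
corner, then it meets $\lambda_b$ in the interior of $T$ for either of the other
corners $b$. If not, it strictly separates some corner $a$ from the opposite side,
and so it meets $\lambda_a$ in the interior of $T$. Either way $\mu$ contributes a
further crossing.
\end{proof}

\subsection{Branching Nests}

A \emph{nest of order $0$} is a triangle. For $j\ge1$, a \emph{nest of order $j$}
consists of $2^j$ triangles, each in the interior of the one before it, together
with two nests of order $j-1$ that lie in the interior of the last triangle and
whose outermost triangles are disjoint. By induction, a nest of order $j$ has
$(j+1)2^j$ triangles.

\begin{lemma}\label{lem:nest}
Suppose that all corners of a nest of order $j$ lie on lines of $\mathcal L$. Then
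its outermost triangle meets at least $2^{j+1}$ lines of $\mathcal L$, or has at
least $2^j$ crossings inside it.
\end{lemma}

\begin{proof}
For $j=0$, it takes at least two lines to cover the corners of a triangle. Let
$j\ge1$. If both nests of order $j-1$ have $2^{j-1}$ crossings inside their
outermost triangles, we are done: two lines meet only once, so these crossings are
all different.

Otherwise, by induction, there are $2^j$ lines that meet the outermost triangle of
one of them. These lines cut each of the $2^j$ surrounding triangles. If one of the
surrounding triangles is not grazed by any line of $\mathcal L$, then
Lemma~\ref{lem:triangle} gives $2^j$ crossings inside it. If each is grazed, choose
one grazing line for each. A line that grazes a triangle misses everything in its
interior. So the chosen lines differ from each other and from the first $2^j$
lines, and we have found $2^{j+1}$ lines that meet the outermost triangle.
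\end{proof}

Recall that a \emph{planar $3$-tree} is a triangulation built from a triangle by
repeated \emph{stacking}, that is, by placing a new vertex in a face and joining it
to the three corners.

\begin{theorem}\label{thm:lower}
For every $\ell\ge2$ there is a planar $3$-tree $G$, with $O(\ell^2\log\ell)$
vertices and maximum degree $O(1)$, such that $\pi(G)>\ell$.
\end{theorem}

\begin{proof}
We use two operations on a face $abc$. To \emph{shrink} it, we stack $a'$ in $abc$,
then $b'$ in $a'bc$, and then $c'$ in $a'b'c$. This produces a face $a'b'c'$ inside
$abc$ that shares no vertex with it. To \emph{split} it, we stack one vertex and
shrink two of the three resulting faces. This produces two faces inside $abc$ that
share no vertex with it or with each other. Apart from the initial triangle, we
operate only on faces produced in one of these two ways. Each vertex then takes
part in at most two operations, so its degree is bounded.

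Let $j$ satisfy $2^j\le\ell<2^{j+1}$. Starting from a triangle, use $\ell$ splits
to produce $\ell+1$ disjoint faces. Make each of them the outermost triangle of a
nest of order $j$, by shrinking $2^j-1$ times, splitting once, and continuing
recursively in the two new faces. The resulting planar $3$-tree $G$ has
$O\bigl(\ell(j+1)2^j\bigr)=O(\ell^2\log\ell)$ vertices.

Suppose that $G$ has a planar straight-line drawing with its vertices on a set
$\mathcal L$ of $\ell$ lines. A triangulation has only one embedding on the sphere,
up to reflection, so the only combinatorial freedom in the drawing is the choice of
the outer face. That face belongs to at most one of the $\ell+1$ disks in which we
built the nests. The other $\ell$ are drawn as nests of order $j$, with pairwise
disjoint outermost triangles. Since $\ell<2^{j+1}$, Lemma~\ref{lem:nest} gives at
least $2^j>\ell/2$ crossings inside each. This makes more than $\ell^2/2$ different
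crossings, while $\ell$ lines have at most $\binom\ell2$, a contradiction.
\end{proof}

We can bring the number of vertices up to any larger value, keeping the degree
bounded, by repeatedly shrinking an innermost face and stopping partway through the
last operation. This does not decrease the line cover number, and so we have the
following.

\begin{corollary}
For every $n\ge3$ there is a planar $3$-tree with $n$ vertices and maximum degree
$O(1)$ whose line cover number is $\Omega\bigl(\sqrt{n/\log n}\bigr)$.
\end{corollary}

\section{Conclusion and Open Problems}

We have shown that the vertices of a planar graph can always be drawn on a
sublinear number of lines, and that the number needed in the worst case lies
between $\Omega(\sqrt{n/\log n})$ and $O(n^{2/3})$. The main remaining problem is
to determine the exponent. Our construction spends a separate line on every bend of
every bank, and it may be possible to do better by letting distant bends share
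their lines.

Our lower bound depends on separating triangles. It would also be interesting to
know whether $4$-connected triangulations, for which Felsner's $O(\sqrt n)$ bound
applies, can require substantially more than $n^{1/3}$ lines. Finally, we have made
no attempt to control the amount of flattening, and we do not know whether a
sublinear number of lines can be achieved together with polynomial area.

\end{document}
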